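# A short proof of the Hill–Sussan categorification of twisted Heisenberg algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hill and Sussan attached a diagrammatic category to a finite subgroup of $SL_2(\mathbb C)$ and identified its Grothendieck ring with a quantum twisted Heisenberg algebra. We give a short proof. Its diagrammatic part is one lemma: morphisms between normally ordered words are spanned by diagrams in which every horizontal slice is normally ordered. The Heisenberg relations then follow by counting multisets.

## 1. Introduction

### The theorem

Let $\Gamma\subset SL_2(\mathbb C)$ be finite and let $V=\mathbb C^2$. Let $L_i$ ($i\in I$) be all the irreducible representations of $\Gamma$, as in [HS, §4.2]. Put $m_{ij}=\dim\operatorname{Hom}_\Gamma(L_i,V\otimes L_j)$ and
$$C_{ij}(z)=\left(\frac{(1+qz)(1+q^{-1}z)}{(1-qz)(1-q^{-1}z)}\right)^{\delta_{ij}}\left(\frac{1+z}{1-z}\right)^{m_{ij}}.$$

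Let $R=\mathbb Z[\tfrac12,q,q^{-1}]$. Define the $R$-algebra $\mathfrak h$ by generators $p_i^{(n)},q_i^{(n)}$ ($i\in I$, $n\ge1$) and the following relations, where $p_i(z)=1+\sum p_i^{(n)}z^n$ and $q_i(z)=1+\sum q_i^{(n)}z^n$.

- **(h1)** The $p$'s commute with each other, and so do the $q$'s.
- **(h2)** $q_i(z)\,p_j(z')=C_{ij}(zz')\,p_j(z')\,q_i(z)$.
- **(h3)** $p_i(z)p_i(-z)=1=q_i(z)q_i(-z)$.

Let $\mathcal H=\mathcal H_\Gamma^-$ be the Hill–Sussan category, recalled in §2, and put $K=\mathbb Z[\frac12]\otimes K_0(\mathcal H)$.

**Theorem.** *For every $\Gamma$ there is an isomorphism of $R$-algebras*
$$\phi:\mathfrak h\to K,\qquad p_i^{(n)}\mapsto[P_i^{(n)}],\quad q_i^{(n)}\mapsto[Q_i^{(n)}].$$

Extending scalars to $\mathbb C[q,q^{-1}]$ gives the main theorem of [HS]. Indeed, when the McKay graph is simply laced, $C_{ii}(z)=1+\sum_{k\ge1}2([k+1]+[k-1])z^k$. For $i\ne j$, the series $C_{ij}(z)$ is $1+2\sum_{k\ge1}z^k$ if the nodes are adjacent and $1$ otherwise. So (h1) and (h2) are the relations of [HS, Definition 1].

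Relation (h3) holds for the generating series in [HS, §2], but it is missing from the printed presentation, which Rosso and Savage corrected [RS]. It cannot be omitted. The substitution $p_i(z)\mapsto(1+z^2)p_i(z)$ preserves (h1) and (h2) and adds $2$ to $2p_i^{(2)}-(p_i^{(1)})^2$. Without (h3) this element is therefore nonzero, although its image in $K$ is zero.

### Earlier proofs

Hill and Sussan follow Cautis and Licata [CL]. They lift the relations to explicit isomorphisms between products of symmetrizers in an auxiliary category.

The simplest complete proof I know is that of Rosso and Savage [RS]. It treats all nontrivially graded Frobenius superalgebras, removes the auxiliary category, and fills a gap in [HS]. Besides an action on modules, it uses:

- a classification of the modules over wreath product superalgebras (§4 there);
- presentations of a Heisenberg double (§5);
- an analysis of morphism spaces involving generalized degenerate affine Hecke algebras (§8);
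- diagrammatic isomorphisms lifting the Heisenberg relations (§9).

Savage [Sa] extended the result to other central charges. Brundan, Savage and Webster [BSW1, BSW2] compute Grothendieck rings without first lifting the relations. They rely on a basis theorem, proved using a categorical comultiplication, and their hypotheses exclude the Clifford generator present here.

### What is new

The contribution is the proof, and chiefly Lemma 1. That lemma replaces the straightening of diagrams into dotted permutations, curls and bubbles by an induction on words with four local cases. The proof needs no basis theorem, affine Hecke algebra, bubble slide, computation with symmetrizer diagrams, or classification of spin representations. It uses no result from the papers above.

Several ideas are borrowed. The action by induction and restriction comes from [Kh, CL, HS], and its description by a Frobenius extension is in [RS]. Combining a positive grading with Krull–Schmidt is due to [CL]. The emphasis on the decomposition of $QP$ follows [Br], and step (b) of Lemma 1 is the overlap-free case of the diamond lemma [Be]. Deducing the relations from a faithful action follows [BSW1].

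We quote three textbook facts.

- **(F1) Krull–Schmidt.** In an idempotent complete additive category, a summand of a finite sum of objects with local endomorphism rings is isomorphic to a sum of some of them, with unique multiplicities.
- **(F2) Schur's lemma** [Kl, Ch. 12]. If $e$ is a primitive even idempotent in a finite-dimensional semisimple complex superalgebra $S$, then $eSe$ is $\mathbb C$ or the Clifford algebra $Cl_1$.
- **(F3) Characters of wreath products** [Mac, Ch. I, App. B]. The induction ring $\mathcal S=\bigoplus_nK_0(\mathbb C[\Gamma\wr S_n])$ is the polynomial ring over $\mathbb Z$ on the classes $[L_i^{\otimes n}]$, $n\ge1$. The coefficient $\psi_{i,k}$ of $z^k$ in $\log\sum_{n\ge0}[L_i^{\otimes n}]z^n$ is a class function supported on the elements whose permutation is a $k$-cycle.

## 2. The category

Everything is $\mathbb Z\times\mathbb Z_2$-graded. A homogeneous element $x$ has *degree* $|x|$ and *parity* $\|x\|$. The Koszul sign is
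$$\langle x,y\rangle=(-1)^{|x||y|+\|x\|\|y\|}.$$

Let $B=\Lambda^*V\rtimes\mathbb C\Gamma$ and $A=B[c]/(c^2-1)$, with $c$ central. Here $V$ has bidegree $(1,0)$ and $c$ has bidegree $(0,1)$. Fix $0\ne\omega\in\Lambda^2V$. Let $\operatorname{tr}:A\to\mathbb C$ be the coefficient of $\omega$, with trivial group element and no factor $c$. This form is nondegenerate, and
$$\operatorname{tr}(xy)=(-1)^{\|x\|}\langle x,y\rangle\operatorname{tr}(yx).\tag{1}$$
Fix a homogeneous basis $\mathcal A$ of $A$, and define the dual basis by $\operatorname{tr}(xy^\vee)=\delta_{xy}$.

We write tensor product as juxtaposition and composition as $\circ$. Consider the $\mathbb C$-linear monoidal category whose objects are words in $P,Q$, with these generating morphisms:

| Generators | Bidegree |
|---|---|
| dots $X(x):P\to P$ and $Y(x):Q\to Q$, linear in $x\in A$ | that of $x$ |
| crossings $s:PP\to PP$ and $\bar s:QQ\to QQ$ | $(0,0)$ |
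| clockwise cup $\eta':\mathbf 1\to PQ$ and cap $\varepsilon:PQ\to\mathbf 1$ | $(1,0)$ |
| counterclockwise cup $\eta:\mathbf 1\to QP$ and cap $\varepsilon':QP\to\mathbf 1$ | $(-1,0)$ |

In the interchange law, two dots $x,y$ pass each other with the sign $\langle x,y\rangle$. All other pairs of generators pass without sign. Put
$$t=QP\varepsilon\circ QsQ\circ\eta PQ:PQ\to QP,\qquad \iota_x=Y(x)P\circ\eta:\mathbf 1\to QP,$$
$$t'=\varepsilon'PQ\circ QsQ\circ QP\eta':QP\to PQ,\qquad \pi_x=\varepsilon'\circ Y(x)P:QP\to\mathbf 1.$$
The relations are as follows.

- **(C1)** $X(1)=1$ and $X(x)\circ X(y)=\langle x,y\rangle X(yx)$. The crossing $s$ is an involution satisfying the braid relation, and dots slide through it.
- **(C2)** Both $(\eta,\varepsilon)$ and $(\eta',\varepsilon')$ satisfy the zigzag identities.
- **(C3)** Under $(\eta,\varepsilon)$, the mates of $s$ and $X(x)$ are $\bar s$ and $Y(x)$. Under $(\eta',\varepsilon')$, they are $\bar s$ and $(-1)^{\|x\|}Y(x)$.
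- **(C4)** $\pi_x\circ\iota_y=\operatorname{tr}(xy)$, and the left curl $\varepsilon'P\circ Qs\circ\eta P$ is zero.
- **(C5)** $t'\circ t=1_{PQ}$ and $t\circ t'+\sum_{x\in\mathcal A}\iota_{x^\vee}\circ\pi_x=1_{QP}$.

This is the definition in [HS, §4.3], with the solid dots $x\in B$ and the hollow dot $x=c$ treated together. Isotopy is encoded as usual by (C2) and the crossing part of (C3). The second sum in their double crossing relation becomes the terms $x\in Bc$ of (C5) after its hollow dot is slid over the cap. We read their sign $(-1)^{|bb'|}$ as $(-1)^{|b||b'|}$, as their §6.3.5 requires. Solid and hollow dots commute, as in their §4.2.

To obtain $\mathcal H$, adjoin shifts $\langle k\rangle\{l\}$ and finite sums, keep the morphisms of bidegree $(0,0)$, and split idempotents. In $K_0(\mathcal H)$, the shift $\langle1\rangle$ acts as $q$ and $\{1\}$ acts trivially.

### The objects $P_e$ and $Q_e$

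Let $W_n=A^{\otimes n}\rtimes S_n$, formed with Koszul signs. Write $x_k$ for $x$ in the $k$th factor and $s_k$ for the transposition $(k,k+1)$. The degree zero part
$$W_n^0=Cl_n\rtimes(\Gamma\wr S_n)$$
is a semisimple superalgebra, by Maschke's theorem. Below, $e$ and $e'$ always denote even idempotents in these superalgebras.

Let $\mathcal F_n$ be the Grothendieck group of finitely generated graded projective $W_n$-modules, with the same conventions on shifts and with $2$ inverted. Write $[e]=[W_ne]$. By (F1) and (F2), $\mathcal F_n$ has an $R$-basis of classes $[e]$, one for each simple supermodule $W_n^0e$ up to parity shift. The product $[e][e']=[e\otimes e']$ makes $\mathcal F=\bigoplus\mathcal F_n$ an $R$-algebra. It is commutative because $e\otimes e'$ and $e'\otimes e$ are conjugate.

By (C1), $X$ extends to a signed anti-homomorphism from $W_n$ to the graded endomorphism algebra of $P^n$, with strands numbered from the right. Taking mates extends $Y$ to a homomorphism from $W_n$ to that of $Q^n$. Put
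$$P_e=(P^n,X(e)),\qquad Q_e=(Q^n,Y(e)).$$
Equivalent idempotents give isomorphic objects up to parity shift. Also $P_eP_{e'}=P_{e'\otimes e}$ and $Q_eQ_{e'}=Q_{e\otimes e'}$. So we have two algebra homomorphisms $\mathcal F\to K$,
$$[e]\mapsto[e]^+=[P_e],\qquad [e]\mapsto[e]^-=[Q_e],$$
and a linear map
$$\mu:\mathcal F\otimes_R\mathcal F\to K,\qquad \xi\otimes\zeta\mapsto\xi^+\zeta^-.$$

Choose idempotents $e_i\in\mathbb C\Gamma$ with $\mathbb C\Gamma e_i\cong L_i$, and let
$$e_{i,n}=e_i^{\otimes n}\cdot\frac1{n!}\sum_{\sigma\in S_n}\sigma,\qquad h_i(z)=\sum_{n\ge0}[e_{i,n}]z^n.$$
By definition, $P_i^{(n)}=P_{e_{i,n}}$ and $Q_i^{(n)}=Q_{e_{i,n}}$.

We show that $\mu$ is surjective in §3 and injective in §4. We find the relations in §5.

## 3. Normal ordering

A word is *normal* if it has the form $P^aQ^b$. A *layer* is a morphism $U_1gU_2$, where $U_1,U_2$ are words and $g$ is a generator or an identity. A layer is *normal* if its source and target are normal.

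**Lemma 1.** *Every morphism between normal words is a linear combination of composites of normal layers.*

*Proof.* Let $\mathcal N$ be the collection of these linear combinations. All dot labels below are homogeneous.

An *inclusion* is a composite of steps $U_1tU_2$ and $U_1\iota_xU_2$ that starts at a normal word. A *projection* is a composite of steps $U_1t'U_2$ and $U_1\pi_xU_2$ that ends at a normal word. Empty composites are allowed. The *entries* of a morphism $f$ are the composites $\pi\circ f\circ\iota$, with $\pi$ a projection and $\iota$ an inclusion. A morphism between normal words is an entry of itself, so it suffices to show that all entries of all morphisms lie in $\mathcal N$.

Let $\ell(U)$ count the pairs of letters in $U$ consisting of a $Q$ somewhere to the left of a $P$. A *reduction* replaces a subword $QP$ by $PQ$ or deletes it. Reductions lower $\ell$. We make three observations.

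**(a)** *An entry of $f\circ f'$ is a sum of composites of an entry of $f$ with an entry of $f'$.* Indeed, by (C5) and induction on $\ell$, each $1_U$ is a sum of morphisms $\iota\circ\pi$.

**(b)** *Up to sign, an entry of a tensor product $f_1ff_2$ is an entry of $f_1f'f_2$ for some entry $f'$ of $f$.* To see this, fix a subword $QP$ in the target of an inclusion. Two distinct subwords $QP$ never overlap, so the last step either creates this subword or is disjoint from it. Going backwards, we must reach a step that creates it. By the interchange law we can perform that step last, at the cost of a sign. Repeating this shows that every inclusion into $U_1UU_2$ has the form $\pm U_1\iota U_2\circ\iota'$, where $\iota$ is an inclusion into $U$ and $\iota'$ is an inclusion. Projections factor in the same way.

**(c)** *Every nonzero entry of an identity is a scalar multiple of an identity.* By (b) and induction, it suffices to check $1_{QP}$. Its entries are
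$$t'\circ t=1,\qquad\pi_x\circ\iota_y=\operatorname{tr}(xy),\qquad\pi_x\circ t=0,\qquad t'\circ\iota_x=0.\tag{2}$$
The last two vanish because sliding the dot through the crossing leaves a left curl.

By (a) and (c), it remains to treat a layer $f=U_1gU_2$ with $g$ a generator. If $g$ is $\eta=\iota_1$ or $\varepsilon'=\pi_1$, its nonzero entries are scalars by (2), and (b) and (c) finish the argument.

For the other generators, both ends of $g$ are normal. We induct on $\ell(U)$, where $U$ is the longer of the source and target of $f$. If $U$ is normal, then $f$ is a normal layer. If $U_1$ or $U_2$ contains $QP$, apply (b) to that factor $1_{QP}$ and use induction.

Otherwise a subword $QP$ straddles the edge of $g$. Then $f$ has a tensor factor
$$QX(x),\qquad Qs,\qquad Q\eta'\quad\text{or}\quad Q\varepsilon,$$
or one of their rotations $Y(x)P$, $\bar sP$, $\varepsilon P$, $\eta'P$ through $180^\circ$. Rotation exchanges inclusions and projections up to sign, so it suffices to compute the entries of the first four. We have
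$$\begin{aligned}
QX(x)\circ t&=t\circ X(x)Q,& QX(x)\circ\iota_y&=\pm\iota_{yx},\\
Qs\circ(tP\circ Pt)&=(tP\circ Pt)\circ sQ,\qquad& Qs\circ\iota_yP&=tP\circ P\iota_y,\\
t'Q\circ Q\eta'&=P\bar s\circ\eta'Q,& \pi_yQ\circ Q\eta'&=Y(y),\\
Q\varepsilon\circ tQ&=\varepsilon Q\circ P\bar s,& Q\varepsilon\circ\iota_yQ&=Y(y).
\end{aligned}$$
The first identity in the second row is the braid relation with one strand bent. The others are isotopies and dot slides. The second row displays all three kinds of inclusion into $QPP$, and $Qs$ exchanges the last two kinds because $s^2=1$.

By (c), the nonzero entries in the four cases are therefore scalar multiples of
$$X(x)Q\ \text{ or }\ 1_{\mathbf 1};\qquad sQ\ \text{ or }\ 1_P;\qquad P\bar s\circ\eta'Q\ \text{ or }\ Y(y);\qquad\varepsilon Q\circ P\bar s\ \text{ or }\ Y(y).$$
The longer end of each layer in this list arises from the longer end of $Qg$ by at least one reduction. So (b), (a) and induction complete the proof. ∎

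**Lemma 2.** *Every object of $\mathcal H$ is a finite sum of objects with endomorphism ring $\mathbb C$, and $\mu$ is surjective.*

*Proof.* By (C5) and (2), $QP$ is the direct sum of $PQ$ and shifts of $\mathbf 1$. So every object is a summand of a finite sum of shifts of objects $P_eQ_{e'}$, with $e\in W_a^0$ and $e'\in W_b^0$ primitive.

A normal layer cannot contain $\eta$ or $\varepsilon'$, the only generators of negative degree. Hence a composite of normal layers of degree zero contains only crossings and dots of degree zero. By Lemma 1, the degree zero endomorphisms of $P_eQ_{e'}$, of either parity, are spanned by the $X(w)Y(w')$ with $w\in eW_a^0e$ and $w'\in e'W_b^0e'$.

By (F2), the even ones are scalars unless both of these algebras are $Cl_1$. In that case they are spanned by $1$ and $\alpha\circ\beta$, for anticommuting odd involutions $\alpha,\beta$. Conjugation by $\alpha$ exchanges the idempotents $\frac12(1\pm\sqrt{-1}\,\alpha\circ\beta)$.

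Thus $P_eQ_{e'}$ is isomorphic to $Z$ or to $Z\oplus Z\{1\}$, where $Z$ is zero or has endomorphism ring $\mathbb C$. By (F1), every object is a sum of shifts of these $Z$. Finally, $[Z]$ is $[e]^+[e']^-$ or half of it. ∎

## 4. The action on $\mathcal F$

We use finite-dimensional graded modules. Module maps, tensor products of maps and natural transformations all follow the Koszul sign rule. For a $W_n$-module $M$, let $PM=W_{n+1}\otimes_{W_n}M$. Let $QM$ be the restriction of $M$ to $W_{n-1}$, or zero if $n=0$.

Define $E:W_n\to W_{n-1}$ by $E(wx_n)=\operatorname{tr}(x)w$ for $w\in W_{n-1}$, and by $E(A^{\otimes n}\sigma)=0$ for $\sigma\notin S_{n-1}$. This is a bimodule map of bidegree $(-2,0)$. For $r=(k,x)$ with $1\le k\le n$ and $x\in\mathcal A$, put
$$u_r=(k\ n)\,x_n^\vee,\qquad v_r=x_n\,(k\ n),$$
where $(k\ n)$ is the transposition and $(n\ n)=1$. These are a right and a left $W_{n-1}$-basis of $W_n$, and $E(v_ru_{r'})=\delta_{rr'}$. Therefore
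$$w=\sum_ru_rE(v_rw)=\sum_rE(wu_r)v_r\qquad(w\in W_n).\tag{3}$$
Consequently, in $W_n\otimes_{W_{n-1}}W_n$,
$$\sum_rwu_r\otimes v_r=\sum_{r,r'}u_{r'}\otimes E(v_{r'}wu_r)v_r=\sum_{r'}u_{r'}\otimes v_{r'}w.\tag{4}$$

**Lemma 3.** *The following formulas, for a $W_n$-module $M$, define natural transformations satisfying (C1)–(C5):*
$$\begin{aligned}
X(x)(w\otimes m)&=\langle x,w\rangle\,wx_{n+1}\otimes m,\qquad& Y(x)(m)&=x_nm,\\
s(w\otimes m)&=ws_{n+1}\otimes m,& \bar s(m)&=s_{n-1}m,\\
\eta(m)&=1\otimes m,& \varepsilon(w\otimes m)&=wm,\\
\eta'(m)&=\textstyle\sum_ru_r\otimes v_rm,& \varepsilon'(w\otimes m)&=E(w)m.
\end{aligned}$$

*Proof.* These are natural module maps because $x_{k+1}$ and $s_{k+1}$ commute with $W_k$ up to Koszul signs, $E$ is a bimodule map, and (4) holds. Cups and caps act with even degree and parity, so only dots contribute signs to the interchange law.

(C1) restates the relations of $W_n$. (C2) is immediate for $(\eta,\varepsilon)$, and is (3) for $(\eta',\varepsilon')$.

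For $(\eta,\varepsilon)$, (C3) says that $x_{n+1}\otimes m$ and $s_{n+1}\otimes m$ arise from $1\otimes m$ by multiplying $1$ on either side. For $(\eta',\varepsilon')$, it says
$$E(x_{n+1}w)=(-1)^{\|x\|}\langle x,w\rangle E(wx_{n+1}),\qquad E^2(s_{n+1}w')=E^2(w's_{n+1})$$
for $w\in W_{n+1}$ and $w'\in W_{n+2}$. The first identity follows from (1). For the second, $E^2$ is $\mathrm{id}\otimes\operatorname{tr}\otimes\operatorname{tr}$ on $W_n\otimes A\otimes A$ and kills the terms whose permutation is outside $S_n$. So it is invariant under conjugation by $s_{n+1}$.

We have $\iota_y(m)=y_{n+1}\otimes m$ and $\pi_x(w\otimes m)=E(x_{n+1}w)m$. The left curl sends $w\otimes m$, for $w\in W_{n+1}$, to $E(ws_{n+1})\otimes m=0$. This gives (C4).

For (C5), the definitions give
$$t(w\otimes m)=ws_n\otimes m,\qquad t'(w\otimes m)=\sum_rE(wu_rs_n)\otimes v_rm.$$
The $W_n$-module $QPM$ is generated by the elements $y_{n+1}\otimes m$ and, if $n>0$, the elements $s_n\otimes m$. Using (3) and $E(s_nus_n)=E(u)$ for $u\in W_n$, we find
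$$\begin{aligned}
t'(s_n\otimes m)&=1\otimes m,\qquad&\pi_x(s_n\otimes m)&=0,\\
t'(y_{n+1}\otimes m)&=0,&\pi_x(y_{n+1}\otimes m)&=\operatorname{tr}(xy)m.
\end{aligned}$$
Since $\sum_x\operatorname{tr}(xy)x^\vee=y$, both identities in (C5) follow. ∎

Let $d(U)$ be the number of $Q$'s in a word $U$. If we lower the degrees of $UM$ by $d(U)$, each generator acts with the degree prescribed in §2. Both functors preserve projectives, since $W_n$ is free over $W_{n-1}$. So $K$ acts on $\mathcal F$. For $e\in W_n^0$, the action is
$$[e]^+\cdot[e']=[e'\otimes e],\qquad [e]^-\cdot[M]=q^{-n}[(1\otimes e)M].$$

Define an $R$-bilinear form on $\mathcal F$ by making different $\mathcal F_n$ orthogonal and setting $([e],[M])=q^{-n}\dim_qeM$ on $\mathcal F_n$. Here $\dim_q$ is the graded dimension, ignoring parity. Then
$$\xi^+\cdot\zeta=\xi\zeta,\qquad(\xi',\,\xi^-\cdot\zeta)=(\xi'\xi,\,\zeta).\tag{5}$$
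The form is nondegenerate. Indeed, in our basis of $\mathcal F_n$, the matrix $(\dim_qeW_ne')$ specializes at $q=0$ to a diagonal matrix with diagonal entries $1$ or $2$.

**Lemma 4.** *The map $\mu$ is bijective, and $K$ acts faithfully on $\mathcal F$.*

*Proof.* Suppose that $\sum_e\xi_e^+[e]^-$ acts as zero, where $[e]$ runs over the basis of $\mathcal F$ and not all $\xi_e$ vanish. Take $n$ minimal such that $\xi_e\ne0$ for some $e\in W_n^0$. Applying the sum to any $\zeta\in\mathcal F_n$ gives
$$\sum_{[e]\in\mathcal F_n}([e],\zeta)\,\xi_e=0.$$
The form is nondegenerate and $\mathcal F$ is free over the domain $R$. So all these $\xi_e$ vanish, a contradiction.

Thus the composite $\mathcal F\otimes_R\mathcal F\to K\to\operatorname{End}_R\mathcal F$ is injective. Its first map is surjective by Lemma 2, and both claims follow. ∎

## 5. The relations

**Lemma 5.** *For finite sequences $(i_a)$ and $(j_b)$ in $I$,*
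$$\Big(\prod_ah_{i_a}(z_a),\ \prod_bh_{j_b}(z'_b)\Big)=\prod_{a,b}C_{i_aj_b}(z_az'_b).$$

*Proof.* A coefficient on the left is $q^{-n}\dim_qeW_ne'$, where $e=\bigotimes_ae_{i_a,n_a}$, $e'=\bigotimes_be_{j_b,n'_b}$ and $n=\sum n_a=\sum n'_b$. The space $eW_ne'$ consists of the invariants of $\prod S_{n_a}\times\prod S_{n'_b}$, acting by left and right multiplication on
$$\Big(\bigotimes_ae_{i_a}^{\otimes n_a}\Big)\,W_n\,\Big(\bigotimes_be_{j_b}^{\otimes n'_b}\Big).$$
This last space has a basis of permutations in which each strand from block $b$ to block $a$ is labelled by a basis vector $x$ of $e_{i_a}Ae_{j_b}$. The group permutes this basis up to sign. Its orbits are the multisets of triples $(a,b,x)$ having the given block sizes.

A stabilizer is generated by exchanges of two strands with the same triple, and such an exchange acts by $\langle x,x\rangle$. So an orbit contributes one invariant if no triple with $\langle x,x\rangle=-1$ is repeated, and none otherwise.

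Choose the labels to be $y$ and $yc$, with $y$ in a homogeneous basis of $e_{i_a}Be_{j_b}$. These two labels have the same degree, and exactly one of them may be repeated. Together they contribute the factor
$$\frac{1+q^{|y|-1}z_az'_b}{1-q^{|y|-1}z_az'_b}$$
to the generating series. Finally, $e_iBe_j\cong\operatorname{Hom}_\Gamma(L_i,\Lambda^*V\otimes L_j)$ has graded dimension $\delta_{ij}(1+q^2)+m_{ij}q$. ∎

The last lemma belongs to the classical theory of spin characters, due to Schur and Sergeev (see [JW] for general $\Gamma$). We include a direct proof.

**Lemma 6.** *As a commutative $R$-algebra, $\mathcal F$ is presented by the generators $[e_{i,n}]$, $n\ge1$, and the relations $h_i(z)h_i(-z)=1$.*

*Proof.* We have $\mathcal F_n=R\otimes D_n$, where $D_n$ is the Grothendieck group of $W_n^0$-supermodules up to parity shift. Call $\sigma\in\Gamma\wr S_n$ *regular* if all cycles of its permutation have odd length. We claim that a class in $D_n$ is determined by the ordinary traces of the regular elements.

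The traces of all elements of $W_n^0$ determine the class, since traces of primitive idempotents give the multiplicities. The algebra is spanned by the elements $w=c_{k_1}\cdots c_{k_l}\sigma$. Up to sign, $w$ is a product of invertible supercommuting factors, one for each cycle of $\sigma$.

If some factor is odd, then $w$ is odd or anticommutes with that factor, so its trace is zero. Otherwise $w$ is conjugate to $\pm\sigma$, because conjugation by $c_k$ multiplies it by $\pm c_kc_{\sigma(k)}$. If $\sigma$ has a cycle of even length, it anticommutes with the product of the $c_k$ along that cycle, so its trace is again zero. This proves the claim.

Consider induction and restriction between $\mathbb C[\Gamma\wr S_n]$ and $W_n^0$. We have $\operatorname{res}\operatorname{ind}N\cong\Lambda^*\mathbb C^n\otimes N$. So induction multiplies the trace of a regular $\sigma$ by
$$\det\nolimits_{\mathbb C^n}(1+\sigma)=2^{\#\text{cycles of }\sigma}.$$
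By the claim, the eigenvalues of $\operatorname{ind}\circ\operatorname{res}$ on the lattice $D_n$ are powers of $2$, and hence so is its determinant. The ring homomorphism $\operatorname{ind}:R\otimes\mathcal S\to\mathcal F$ is therefore surjective. It sends $[L_i^{\otimes n}]$ to $[e_{i,n}]$, so these classes generate $\mathcal F$ by (F3).

The same trace formula shows that the kernel of $\operatorname{ind}$ on $\mathbb Q\otimes\mathcal S$ consists of the class functions vanishing on regular elements. The monomials in the $\psi_{i,k}$ form a basis, and each is supported on one cycle type. So this kernel is the ideal generated by the $\psi_{i,k}$ with $k$ even.

It follows that $\log h_i(z)$ is an odd series, which gives $h_i(z)h_i(-z)=1$. It also follows, by triangularity, that the $[e_{i,n}]$ with $n$ odd are algebraically independent. Since $2$ is invertible, the stated relations express the generators with $n$ even in terms of these. So there are no further relations. ∎

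**Proof of the Theorem.** Let $H=\prod_bh_{j_b}(z'_b)$ and $H'=\prod_ah_{i_a}(z_a)$. By (5) and Lemma 5,
$$\big(H',\,h_i(z)^-\cdot H\big)=\big(H'h_i(z),\,H\big)=(H',H)\prod_bC_{ij_b}(zz'_b).$$
The coefficients of such products span $\mathcal F$ by Lemma 6, and the form is nondegenerate. Hence
$$h_i(z)^-\cdot H=H\prod_bC_{ij_b}(zz'_b).$$
Comparing this formula for $H$ and for $h_j(z')H$ gives
$$h_i(z)^-\,h_j(z')^+=C_{ij}(zz')\,h_j(z')^+\,h_i(z)^-$$
as operators on $\mathcal F$. By Lemma 4, this identity holds in $K$, and it is (h2). Relations (h1) and (h3) hold in $K$ by Lemma 6. So $\phi$ is well defined.

Lemma 6 also gives two homomorphisms $\mathcal F\to\mathfrak h$, sending $h_i(z)$ to $p_i(z)$ and to $q_i(z)$. Multiplying them gives a linear map $\nu:\mathcal F\otimes_R\mathcal F\to\mathfrak h$. It is surjective, because (h2) moves every $q_i^{(n)}$ to the right of every $p_j^{(m)}$. The composite $\phi\circ\nu=\mu$ is bijective by Lemma 4. Therefore $\phi$ is bijective. ∎

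**Remark.** The isomorphisms of objects in [HS, Theorem 1] now follow without computation. For $n\ge1$, the odd element $c_1+\dots+c_n$ commutes with $e_{i,n}$ and has square $n$. So $P_i^{(n)}$ and $Q_i^{(n)}$ are isomorphic to their parity shifts. For $m,n\ge1$, the same is then true of both sides of each isomorphism in that theorem. By Lemma 2 and (F1), an object isomorphic to its parity shift is determined by its class in $K$. The classes agree by (h1) and (h2).

## References

[Be] G. Bergman, *The diamond lemma for ring theory*, Adv. Math. 29 (1978).

[Br] J. Brundan, *On the definition of Heisenberg category*, Algebr. Comb. 1 (2018), 523–544.

[BSW1] J. Brundan, A. Savage and B. Webster, *The degenerate Heisenberg category and its Grothendieck ring*, arXiv:1812.03255.

[BSW2] J. Brundan, A. Savage and B. Webster, *Foundations of Frobenius Heisenberg categories*, arXiv:2007.01642.

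[CL] S. Cautis and A. Licata, *Heisenberg categorification and Hilbert schemes*, Duke Math. J. 161 (2012); arXiv:1009.5147.

[HS] D. Hill and J. Sussan, *A categorification of twisted Heisenberg algebras*, arXiv:1501.00283.

[JW] N. Jing and W. Wang, *Twisted vertex representations and spin characters*, Math. Z. 239 (2002).

[Kh] M. Khovanov, *Heisenberg algebra and a graphical calculus*, Fund. Math. 225 (2014).

[Kl] A. Kleshchev, *Linear and Projective Representations of Symmetric Groups*, Cambridge University Press, 2005.

[Mac] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[RS] D. Rosso and A. Savage, *A general approach to Heisenberg categorification via wreath product algebras*, Math. Z. 286 (2017); arXiv:1507.06298.

[Sa] A. Savage, *Frobenius Heisenberg categorification*, Algebr. Comb. 2 (2019), 937–967.
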